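\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\q}{\mathfrak q}
\newcommand{\e}{\varepsilon}
\newcommand{\tP}{\widetilde P}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\hP}{\widehat P}
\newcommand{\s}{\mathbf s}

\begin{document}
\title[Collapsing singularities of arbitrary strength]{Uniqueness and non-uniqueness for bubbling solutions with collapsing singularities of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Lin proved that when two vortices of strength one collapse, a bubbling solution of the mean field equation is determined by its limit, provided this limit is non-degenerate. We find the exact range of real strengths $\alpha_1\ge\alpha_2>-1$ in which this remains true. Let $\beta$ be the strength of the limit at the point of collapse. Uniqueness holds unless $\alpha_2\in\N$, $\alpha_1-\alpha_2-\beta\in2\N$ and $(\alpha_2-1)(\beta-1)\ge4$. In the excluded range it fails, already on a flat torus with constant coefficients, where exactly two solutions share one limit. These results come from a counting formula for any number of collapsing vortices. The main tool is a version of Liouville's formula with a source term, which covers regular, singular and non-simple bubbles at once.
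\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the singular mean field equation
\begin{equation}\label{mf}
\Delta_Mu+\rho\Big(\frac{h_*e^{u}}{\int_Mh_*e^{u}}-1\Big)=4\pi\sum_{i=1}^N\alpha_i(\delta_{q_i}-1),\qquad\int_Mu=0,
\end{equation}
on a compact Riemann surface $(M,ds)$ of area one. Here $\rho>0$, $0<h_*\in C^3(M)$, the vortex points $q_i$ are distinct, and the strengths $\alpha_i>-1$ are nonzero real numbers. The equation governs conformal metrics with conical points, and it occurs in Chern--Simons theory and in the degree theory of Toda systems; see \cite{bt,llty}. We write $\N=\{1,2,\dots\}$.

If the vortices are fixed, blow up forces the whole mass to concentrate at finitely many points \cite{bm,ls,li,bt}. Local uniqueness theorems for such solutions are proved in \cite{bjly,byz}. We let instead $q_1,\dots,q_d$ collapse to a point $\q\notin\{q_{d+1},\dots,q_N\}$. Lin and Tarantello \cite{lt} discovered that a part of the mass may then survive. The limit solves
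\begin{equation}\label{lim}
\Delta_Mw+\rho_\beta\Big(\frac{h_*e^{w}}{\int_Mh_*e^{w}}-1\Big)=4\pi\beta(\delta_{\q}-1)+4\pi\sum_{i>d}\alpha_i(\delta_{q_i}-1),\qquad\int_Mw=0,
\end{equation}
where $\beta>-1$ and $\rho_\beta=\rho-4\pi(\sum_{i\le d}\alpha_i-\beta)>0$.

\medskip
\noindent\textbf{Theorem A.} \cite{lt,llty} \emph{Let all $\alpha_i\in\N$ and $\rho\notin8\pi\N$. Along a subsequence, blow up solutions of \eqref{mf} converge away from $\q$ to a solution of \eqref{lim}, with $\beta=\sum_{i\le d}\alpha_i-2m$ for some $m\in\N$.}

\begin{definition}
A solution $w$ of \eqref{lim} is non-degenerate if the linearization of \eqref{lim} at $w$ has no nonzero bounded solution of mean zero. We say that $w$ is the limit of exactly $n$ solutions if, for every sufficiently small $r>0$, equation \eqref{mf} has exactly $n$ solutions with $\|u-w\|_{L^1(M)}<r$ once the collapsing vortices are close enough to $\q$.
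\end{definition}

For solutions, convergence in $L^1(M)$ is equivalent to $u-w\to0$ in $C_{\rm loc}(M\setminus\{\q\})$; see Section \ref{pre}. In the next result, uniqueness is due to Lee and Lin, and existence to Lee, Lin and Yang.

\medskip
\noindent\textbf{Theorem B.} \cite{ll,lly} \emph{Let $d=2$, $\alpha_1=\alpha_2=1$, $\beta=0$, $\alpha_i\in\N$ for $i\ge3$, and $\rho\notin8\pi\N$. Then a non-degenerate solution of \eqref{lim} is the limit of exactly one solution.}
\medskip

Sharp estimates are known for $\alpha_1,\alpha_2\in\N$ with $|\alpha_1-\alpha_2|\le1$ \cite{llty}, and it is natural to expect uniqueness for all strengths. We show that this expectation is false, and we determine when it is correct. Let $K$ be the Gaussian curvature and let $z$ be an isothermal coordinate centered at $\q$, with $ds^2=e^{\lambda}|dz|^2$ and $\lambda(0)=0$. Put
\[
\ell=\Delta_M\ln h_*-2K+\rho-4\pi\sum_{i=1}^N\alpha_i,\qquad
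A=\lim_{z\to0}\frac{\rho_\beta h_*e^w}{8|z|^{2\beta}\int_Mh_*e^w}>0 .
\]
The function $\ell$ is familiar from the work of Chen and Lin \cite{cl}.

\begin{theorem}\label{two}
Let $d=2$ and $\alpha_1\ge\alpha_2$, and let $q_1\ne q_2$ tend to $\q$ in any manner. A non-degenerate solution $w$ of \eqref{lim} is the limit of exactly $n$ solutions, where $n$ is as follows. Below, $m$ stands for a nonnegative integer.
\begin{enumerate}
\item[(i)] If $\beta=\alpha_1+\alpha_2-2m$, with $m\le\alpha_2$ in case $\alpha_2\in\N$, then $n=1$.
\item[(ii)] If $\beta=\alpha_1-\alpha_2-2-2m$ and $\alpha_2\notin\N$, then $n=1$.
\item[(iii)] If $\beta=\alpha_1-\alpha_2-2-2m$ and $\alpha_2\in\N$, then
\[
n=\begin{cases}0&\text{if }(\alpha_2-1)(\beta-1)<4,\\
2&\text{if }(\alpha_2-1)(\beta-1)>4\text{ and }\ell(\q)\ne0.\end{cases}
\]
If $(\alpha_2-1)(\beta-1)=4$, then $n=0$ for $|\ell(\q)|<\ell^*$ and $n=2$ for $|\ell(\q)|>\ell^*$. Here $\ell^*=C(\alpha_1,\alpha_2,\beta)A^{(\alpha_2-1)/(2\alpha_2+2)}>0$ is given by \eqref{thr}.
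\item[(iv)] For every other $\beta>-1$, $n=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Given $\alpha_1\ge\alpha_2$ and $\beta$, local uniqueness holds for all $M,h_*,\rho$ and all non-degenerate limits if and only if the following condition fails:
\begin{equation}\label{bad}
\alpha_2\in\N,\qquad\alpha_1-\alpha_2-\beta\in2\N,\qquad(\alpha_2-1)(\beta-1)\ge4 .
\end{equation}
Under \eqref{bad}, uniqueness fails on every flat torus with $h_*\equiv1$, $N=2$ and $\rho_\beta$ small.
\end{corollary}

For integer strengths, uniqueness thus holds whenever $\alpha_1\le7$, and it fails for $(\alpha_1,\alpha_2)=(8,3)$. In (i) there are $m$ regular bubbles. In (ii) and (iii) the solutions also blow up at the weaker vortex. When $(\alpha_2-1)(\beta-1)>4$, one of the two solutions in (iii) has a single bubble there. The other has $\alpha_2+1$ bubbles on a regular polygon of radius comparable to $|q_1-q_2|^{(\alpha_2+1)/(\alpha_2-1)}$, so its blow up is non-simple in the sense of \cite{kl,bt2}.

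Theorem \ref{two} follows from a formula for any $d$. Suppose that
\begin{equation}\label{coll}
q_i=z_t+te_i(t),\qquad z_t\to0,\quad e_i(t)\to e_i\quad\text{as }t\to0,
\end{equation}
with $e_1,\dots,e_d$ distinct, and put $\theta_i=1+\alpha_i$. A \emph{configuration} consists of a set $S\subset\{1,\dots,d\}$ and a set of $m\ge0$ distinct points $y_j\in\C\setminus\{e_1,\dots,e_d\}$ such that
\begin{equation}\label{bethe}
\sum_{i=1}^da_i-2m=\beta,\qquad B_j:=\sum_{i=1}^d\frac{a_i}{y_j-e_i}-\sum_{l\ne j}\frac2{y_j-y_l}=0\quad(1\le j\le m),
\end{equation}
where $a_i=\alpha_i$ for $i\notin S$ and $a_i=-2-\alpha_i$ for $i\in S$. Let $S_0=\{i\in S:\alpha_i\in\N\}$ and
\[
\Omega(y)=\prod_i(y-e_i)^{a_i}\prod_j(y-y_j)^{-2}.
\]
For $i\in S_0$ define $E_i>0$ and $R_i\in\C$ by the expansion, valid up to a constant of modulus one,
\[
\Omega(y)=E_i(y-e_i)^{-1-\theta_i}\big(1+\dots+R_i(y-e_i)^{\theta_i}+\cdots\big).
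\]
The configuration is \emph{non-degenerate} if $\det(\partial B_j/\partial y_l)\ne0$ and $R_i\ne0$ for all $i\in S_0$.

Let $k\ge0$ be an integer such that $\ell=\ell_k+O(|z|^{k+1})$, where $\ell_k$ is a homogeneous polynomial of degree $k$. The choice $k=0$, $\ell_0=\ell(\q)$ is always possible; if $k\ge1$ we require $z_t=0$. For an integer $\theta\ge3$ and $b\in\C$ let
\[
I_\theta(b)=\int_{\C}\frac{\overline{\zeta^\theta-b}}{1+|\zeta^\theta-b|^2}\,d\zeta ,
\]
the integral being taken with respect to area. For $i\in S_0$ put
\begin{equation}\label{thr}
\gamma_i=(1+\beta)\Big(1-\frac2{\theta_i}\Big)-k-2,\qquad
\ell_i^*=\frac{4\pi\theta_i|R_i|}{\max|I_{\theta_i}|}\Big(\frac{\sqrt AE_i}{\theta_i}\Big)^{1-2/\theta_i},
\end{equation}
where $\ell_i^*$ is needed only if $\gamma_i=0$, which forces $\theta_i\ge3$. Finally let
\[
n_i=\begin{cases}0&\text{if }\gamma_i<0,\text{ or if }\gamma_i=0\text{ and }|\ell_k(e_i)|<\ell_i^*,\\
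2&\text{if }\gamma_i>0\text{ and }\ell_k(e_i)\ne0,\text{ or if }\gamma_i=0\text{ and }|\ell_k(e_i)|>\ell_i^*.\end{cases}
\]

\begin{theorem}\label{gen}
Assume \eqref{coll}, and let $w$ be a non-degenerate solution of \eqref{lim}. Suppose that every configuration is non-degenerate and that its numbers $n_i$ are defined. Then $w$ is the limit of exactly
\[
n=\sum_{\text{configurations}}\ \prod_{i\in S_0}n_i
\]
solutions.
\end{theorem}

Two borderline cases are left undecided: $\gamma_i=0$ with $|\ell_k(e_i)|=\ell_i^*$, and $\gamma_i>0$ with $\ell_k(e_i)=0$. Neither affects Corollary \ref{cor}.

The proof in \cite{ll} studies the normalized difference of two solutions. Near a non-simple blow up point this is difficult, since the linearized operator has many small eigenvalues. We extend instead Liouville's formula $e^V=|QP'-PQ'|^2/(|P|^2+|Q|^2)^2$ by allowing a variable Hermitian metric on $\C^2$. This metric stays close to the standard one however the solution concentrates, and the bubbles are encoded in the polynomial $Q$. At an integer vortex one complex equation remains. It balances the residue $R_i$ against the source $\ell$, and it has either no solution or two.

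Hermitian metrics coupled to a holomorphic section come from the theory of vortex equations \cite{br}. We borrow the boundary normalization from Donaldson \cite{do} and the radial gauge from Uhlenbeck \cite{uh}. For $S=\emptyset$, \eqref{bethe} is the Bethe system counted by Scherbak and Varchenko \cite{sv}; for $d=2$ it appears in \cite{llty}, and we treat it by the classical method of Stieltjes. Vector fields similar to $I_\theta$ arise in the constructions of D'Aprile, Wei and Zhang \cite{dwz} at a fixed integer source. We do not use the vanishing estimates of \cite{wz}. In fact, the regular part of $\ln|\Omega|$ need not be critical at our non-simple blow up points. The same behavior is visible in Liouville's formula with $P=\tau$, $Q=(x+x^2)^\theta-c$ and $\tau\ll|c|\ll1$.

Section \ref{pre} attaches a configuration to each sequence of solutions and collects two elementary lemmas. Section \ref{loc} describes all solutions near one blow up point. In Section \ref{count} we join the local descriptions and prove the theorems.

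\section{Preliminary}\label{pre}
The substitution $v=u+\ln\big(\rho h_*/(8\int_Mh_*e^u)\big)$ is a bijection from the solutions of \eqref{mf} onto those of
\begin{equation}\label{veq}
\Delta_Mv+8e^v=4\pi\sum_{i=1}^N\alpha_i\delta_{q_i}+\ell+2K .
\end{equation}
Likewise $w$ gives a solution $v_0$ of \eqref{veq} with $\sum_{i\le d}\alpha_i\delta_{q_i}$ replaced by $\beta\delta_\q$. Non-degeneracy means that $\Delta_M+8e^{v_0}:W^{2,p}(M)\to L^p(M)$ is invertible for $p>1$ close to $1$. Near $\q$, the function $V=v+\lambda$ satisfies
\[
\Delta V+8e^V=4\pi\sum_{i\le d}\alpha_i\delta_{q_i}+e^\lambda\ell .
\]
The function $\omega_0=v_0+\lambda-2\beta\ln|z|$ is of class $W^{2,p}$, and $\omega_0(0)=\ln A$.

We use the following standard facts. Part (i) is the Brezis--Merle estimate, and part (ii) follows from the Pohozaev identities.

\medskip
\noindent\textbf{Theorem C.} \cite{bm,li,bt,bmo,cl} \emph{Let $\Delta V_n+8e^{V_n}=4\pi\alpha\delta_0+F_n$ in a disc centered at $0$, where $\alpha>-1$ and $F_n$ is uniformly bounded. Suppose that $8e^{V_n}$ has bounded integral and converges weakly to a measure $\mathfrak m$, and that $V_n-C_n\to U$ in $L^1$ for some constants $C_n$.}

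(i) \emph{There is $\e_\alpha>0$ such that $V_n-C_n-U\to0$ uniformly near each point $x$ with $\mathfrak m(\{x\})<\e_\alpha$.}

(ii) \emph{If $C_n\to-\infty$ and $F_n\to0$ uniformly, then $\mathfrak m$ is a finite sum of atoms, and $\mathfrak m(\{0\})\in\{0,8\pi(1+\alpha)\}$. Every atom $x_0\neq0$ has mass $8\pi$ and is a critical point of $U+4\ln|x-x_0|$.}
\medskip

If solutions $u_t$ tend to $w$ in $L^1$, then $8e^{v_t}\rightharpoonup8e^{v_0}+(\rho-\rho_\beta)\delta_\q$. By (i), $u_t-w$ and $v_t-v_0$ then tend to $0$ in $C_{\rm loc}(M\setminus\{\q\})$. The converse holds because the measures $\Delta_Mv_t$ are bounded. We write $v_t\to v_0$ for this convergence. From now on $y=(z-z_t)/t$.

\begin{lemma}\label{conf}
Let $v_t\to v_0$ be solutions. Along a subsequence there are a configuration and constants $C_t$ with $e^{C_t}=O(t^{1+\beta})$ such that
\[
V_t(z_t+ty)+2\ln t-C_t\to2\ln|\Omega(y)|
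\]
locally uniformly away from the points $e_i,y_j$. For $p$ close to $1$, $e^{v_t}$ is bounded in $L^p$ on the complement in $M$ of any fixed $y$-discs around the points $y_j$ and $e_i$, $i\in S$.
\end{lemma}

\begin{proof}
Let $\overline V(r)$ be the mean of $V_t$ on $|z-z_t|=r$. If $r\ge Rt$ with $R$ large, then
\[
r\overline V'(r)=2\sum_{i\le d}\alpha_i-\frac1{2\pi}\int_{B_r(z_t)}8e^{V_t}+O(r^2).
\]
The integral increases with $r$. At a small fixed radius $r_1$ the left side is close to $2\beta$. Hence
\begin{equation}\label{flux}
r\overline V'(r)+2\ge1+\beta,\qquad r^2e^{\overline V(r)}\le Cr^{1+\beta}\qquad(Rt\le r\le r_1).
\end{equation}
Take $r_t\to0$ with $r_t\ge t$. By Green's formula, a subsequence of $V_t(z_t+r_ty)+2\ln r_t-C_t$ converges in $L^1_{\rm loc}(\C)$, for suitable constants $C_t$, to a function $U$ whose gradient is the Newtonian field of the finite measure $\Delta U$. By \eqref{flux}, $e^{C_t}=O(r_t^{1+\beta})$, so Theorem C(ii) applies.

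If $r_t/t\to\infty$, we get $U=2a\ln|y|-4\sum_{j=1}^l\ln|y-y_j|+{\rm const}$, where $y_j\neq0$ and $a/y_j=\sum_{i\ne j}2/(y_j-y_i)$. Multiplying by $y_j$ and summing gives $la=l(l-1)$. If $l\ge1$, then $2a-4l\le-4$, which contradicts \eqref{flux}. So there is no atom off the origin at such a scale.

If $r_t=t$, we get $U=2\ln|\Omega|+{\rm const}$ and $B_j=0$, where $S$ is the set of vortices carrying an atom. Enlarge $R$ so that all atoms lie in $|y|<R/2$. By Theorem C(i), applied at every scale, $V_t-\overline V$ is bounded for $Rt\le|z-z_t|\le r_1$. Thus $e^{V_t}\le C|z-z_t|^{\beta-1}$ there. Together with Theorem C(i) for $|y|\le R$, this gives the $L^p$ bound. It also shows that the atoms at scale $t$ carry the whole mass $\rho-\rho_\beta$, which is the first equation in \eqref{bethe}.
\end{proof}

\begin{lemma}\label{jac}
Let $d=2$ and $\alpha_1\ge\alpha_2$. There is exactly one configuration in each of the cases {\rm(i)--(iii)} of Theorem \ref{two}, and none in case {\rm(iv)}. It is non-degenerate. It has $S=\emptyset$ in case {\rm(i)} and $S=\{2\}$ in cases {\rm(ii)} and {\rm(iii)}.
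\end{lemma}

\begin{proof}
We may take $e_1=1$ and $e_2=0$. Since $\beta>-1$, we have $1\notin S$. Fix $S$ and $m$ with $a_1+a_2-2m=\beta$, and let
\[
\mathcal LZ=y(y-1)Z''-\big(a_1y+a_2(y-1)\big)Z'+m(m+1+\beta)Z .
\]
For $Z=\prod(y-y_j)$ the polynomial $\mathcal LZ$ has degree less than $m$, and
\begin{equation}\label{LB}
(\mathcal LZ)(y_j)=-y_j(y_j-1)Z'(y_j)B_j .
\end{equation}
So the equations $B_j=0$ amount to $\mathcal LZ=0$. For a series $\sum Z_ly^l$ this reads
\begin{equation}\label{rec}
(m-l)(m+1+\beta-l)Z_l=(l+1)(l-a_2)Z_{l+1}.
\end{equation}
The coefficient on the left is positive for $l<m$. Hence there is exactly one monic solution $Z$ of degree $m$, and no nonzero polynomial solution of lower degree. Moreover $Z(0)\ne0$ if and only if $a_2\notin\{0,\dots,m-1\}$. By symmetry, $Z(1)\ne0$ if and only if $a_1\notin\{0,\dots,m-1\}$, which always holds since $-1<\beta\le2a_1-2m$. Zeros other than $0,1$ are simple, because they are regular points of $\mathcal L$.

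This gives the list of configurations. If both choices of $S$ give the same $\beta$, then $\alpha_2\in\N$, and the choice $S=\emptyset$ has $m>\alpha_2$ and is excluded. By \eqref{LB}, a kernel vector of $(\partial B_j/\partial y_l)$ gives a variation $\dot Z$ of degree less than $m$ with $\mathcal L\dot Z=0$, so it vanishes.

Finally suppose that $S_0=\{2\}$ and $R_2=0$. Then the second solution $Z\int\Omega$ has no logarithm at $0$, and has a pole of order $\theta_2$ there. But \eqref{rec} with $l=-1,-2,\dots$ shows that all its coefficients of negative index vanish. Hence $R_2\ne0$.
\end{proof}

\begin{lemma}\label{Ilem}
Let $\theta\ge3$. The function $I_\theta$ is smooth, and $I_\theta(b)=-\iota(|b|)\bar b/|b|$ with $\iota>0$ on $(0,\infty)$ and $\iota(0)=\iota(\infty)=0$. There is $r_*>0$ such that $\iota'>0$ on $[0,r_*)$ and $\iota'<0$ on $(r_*,\infty)$. As $s\to\infty$,
\[
s^{1-2/\theta}I_\theta(sb)\to-\pi\bar b|b|^{2/\theta-2}\quad\text{in }C^\infty_{\rm loc}(\C\setminus\{0\}).
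\]
\end{lemma}

\begin{proof}
Let $\nu=1-1/\theta\in(\frac12,1)$. The substitution $X=\zeta^\theta$ gives
\[
I_\theta(b)=\frac1\theta\int_\C\frac{\overline{X-b}\ dX}{|X|^{2\nu}(1+|X-b|^2)}=-\frac{\pi\bar b}\theta\int_0^1\frac{s^\nu\,ds}{(1-s)^{\nu}(1+s|b|^2)^{\nu}},
\]
where we used $a^{-\nu}c^{-1}=\nu\int_0^1s^{\nu-1}(sa+(1-s)c)^{-\nu-1}ds$. This proves all assertions except the one about $r_*$, and it gives $\iota'(0)>0$. By Euler's integral, $\iota(r)$ is a multiple of $r\,{}_2F_1(\nu,\nu+1;2;-r^2)$. The hypergeometric equation becomes
\[
r\big((1+r^2)^{2\nu}r\iota'\big)'=(1+r^2)^{2\nu-1}\big(1-(4\nu^2-1)r^2\big)\iota .
\]
So $(1+r^2)^{2\nu}r\iota'$ starts from $0$, increases, and then decreases. It has at most one positive zero, and it has one because $\iota(\infty)=0$.
\end{proof}

\section{Structure of the solutions near a blow up point}\label{loc}
Let $D=\{|x|<1\}$ and $\theta=1+\alpha>0$. The value $\theta=1$ corresponds to a regular point. We consider
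\begin{equation}\label{leq}
\Delta V+8e^V=4\pi\alpha\delta_0+F\quad\text{in }\overline D,
\end{equation}
where $F\in C^1(\overline D)$ satisfies
\begin{equation}\label{Fh}
|F|\le Ct^{k+2},\qquad|F(x)-F(0)|\le Ct^{k+2}(|x|+t).
\end{equation}
Fix a radial cut-off function $\chi$, equal to $1$ for $|x|\le\frac12$ and to $0$ for $|x|\ge\frac34$.

A function has \emph{twist} $a$ if it is $x^a$ times a single-valued function on $D\setminus\{0\}$. We fix $p>1$ close to $1$ and use the submultiplicative norms
\[
\|f\|=\|f\|_{L^\infty(D)}+\|\nabla f\|_{L^{2p}(D)},\qquad\|f\|_\sigma=\|f(\sigma\,\cdot)\|\le\|f\|\quad(\sigma\le1).
\]
We write $\e$ for positive constants of size $O(p-1)$, and $\kappa$ for positive constants independent of $p$. We take $p$ so close to $1$ that each of the finitely many powers $t^{\kappa-\e}$ below is again of the form $t^\kappa$.

For functions of twist $0$ or $\pm\theta$, the problem $\Delta f=f_0+\operatorname{div}f_1$, $f|_{\partial D}=0$, has a unique solution of finite norm, and
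\begin{equation}\label{dir}
\|f\|\le C(\|f_0\|_{L^p}+\|f_1\|_{L^{2p}}).
\end{equation}
This is classical for integer twist. Otherwise pass to the half-cylinder with coordinate $\ln x$. By Fourier expansion in the angle, the Green kernel has the usual singularity on the diagonal, and it decays with its derivatives at the exponential rate $\operatorname{dist}(\theta,\mathbb Z)$. The norms in \eqref{dir} produce an exponential weight of rate $1-1/p$, which is smaller. So \eqref{dir} follows from the local Calder\'on--Zygmund estimate and Young's inequality.

\subsection{Liouville's formula with a source}
Let $P,Q$ be holomorphic, of twists $0,\theta$, with no common zero in $\overline D$. Let $\phi$ be real and single-valued, and let $\xi$ have twist $-\theta$. Assume that all four have finite norm. Put
\[
\hP=P+\xi Q,\quad\psi=e^{-\phi}|\hP|^2+e^\phi|Q|^2,\quad\Pi_0=\frac{e^\phi|Q|^2}\psi-\frac12,\quad\Pi_1=\frac{e^\phi\hP\,\overline Q}\psi,
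\]
\[
W=QP'-PQ'+\mathcal E,\qquad\mathcal E=\xi_xQ^2-2\phi_x\hP Q-e^{-2\phi}\,\overline{\xi_{\bar x}}\,\hP^2,
\]
and consider the system
\begin{equation}\label{sys}
\Delta\phi=-4e^{-2\phi}|\xi_{\bar x}|^2-F\Pi_0,\qquad\Delta\xi=8\phi_x\xi_{\bar x}-F\Pi_1,\qquad\phi=\xi=0\ \text{ on }\partial D.
\end{equation}

\begin{lemma}\label{direct}
If \eqref{sys} holds, then $W$ is holomorphic of twist $\theta$, and
\begin{equation}\label{psi}
2\Delta\ln\psi=8|W|^2/\psi^2-F\quad\text{in }D.
\end{equation}
In particular, $V=\ln(|W|^2/\psi^2)$ solves \eqref{leq} if $x^{-\alpha}W$ is holomorphic and has no zero.
\end{lemma}

\begin{proof}
Give $\C^2$ the metric $\operatorname{diag}(e^{-\phi},e^\phi)$ and the compatible connection
\[
\nabla''=\partial_{\bar x}+\begin{pmatrix}0&-\xi_{\bar x}\\0&0\end{pmatrix},\qquad
\nabla'=\partial_x+\begin{pmatrix}-\phi_x&0\\e^{-2\phi}\,\overline{\xi_{\bar x}}&\phi_x\end{pmatrix}.
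\]
The section $\s=(\hP,Q)^T$ satisfies $\nabla''\s=0$, $|\s|^2=\psi$ and $\det(\nabla'\s,\s)=W$. The curvature $\Theta=[\nabla'',\nabla']$ is self-adjoint and traceless, with
\[
\Theta_{22}=\phi_{x\bar x}+e^{-2\phi}|\xi_{\bar x}|^2,\qquad\Theta_{12}=\xi_{x\bar x}-2\phi_x\xi_{\bar x}.
\]
So the differential equations in \eqref{sys} say that
\begin{equation}\label{curv}
\Theta=-\tfrac F4\big(\Pi-\tfrac12\big),
\end{equation}
where $\Pi$ is the orthogonal projection onto $\s$. Hence $W_{\bar x}=\det(\Theta\s,\s)=0$, and
\[
(\ln\psi)_{x\bar x}=\frac{|W|^2}{\psi^2}+\frac{\langle\Theta\s,\s\rangle}\psi=\frac{|W|^2}{\psi^2}-\frac F8
\]
off the origin. The identity extends across $0$ because $\ln\psi$ is bounded.
\end{proof}

Every concentrating solution has this form.

\begin{lemma}\label{conv}
Let $V_t$ solve \eqref{leq}. Suppose that $e^{C_t}=O(t^\kappa)$ and that $V_t-C_t+2(\theta+1)\ln|x|$ converges in $C_{\rm loc}(\overline D\setminus\{0\})$ to a function harmonic in $D$. Then for small $t$ we have $V_t=\ln(|W|^2/\psi^2)$ for a solution of \eqref{sys} with
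\[
\|\phi\|+\|\xi\|=O(t^2),\quad\|P\|=O(t^\kappa),\quad Q=x^\theta+\sum_{1\le l\le\theta}Q_lx^{\theta-l},\quad Q_l\to0 .
\]
Moreover $P(1)=0$ if $\theta\in\N$, and $W=-x^\alpha e^G$ with $G$ holomorphic, $\|G\|<\infty$ and $G(0)$ real.
\end{lemma}

\begin{proof}
All matrices in this proof have single-valued diagonal entries, and their entries $(1,2)$ and $(2,1)$ have twists $-\theta$ and $\theta$.

\emph{Step 1.} Let $U=V_t-2\alpha\ln|x|$ and
\[
\mathsf A=\begin{pmatrix}-U_x/4&0\\x^\alpha e^{U/2}&U_x/4\end{pmatrix},\quad\nabla'=\partial_x+\mathsf A,\quad\nabla''=\partial_{\bar x}-\mathsf A^*,\quad\s=\begin{pmatrix}e^{-U/4}\\0\end{pmatrix}.
\]
This connection is unitary for the standard metric. Direct computation gives $\nabla''\s=0$, $\det(\nabla'\s,\s)=-x^\alpha$ and $\Theta=\operatorname{diag}(-F/8,F/8)$, which is \eqref{curv}. For fixed $t$ we have $|x||\mathsf A|+|x|^2|\nabla\mathsf A|=O(|x|^\kappa)$. So we can pass to the unitary frame obtained by parallel transport along rays from $0$. In this frame the radial component of the connection vanishes, and the angular component is the integral of the curvature along the ray. Thus $\nabla''=\partial_{\bar x}+\mathsf B$ with $|\mathsf B|\le Ct^2$, where $C$ is independent of $t$.

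\emph{Step 2.} We find a traceless $\mathsf X$ with
\begin{equation}\label{rh}
e^{-\mathsf X}\partial_{\bar x}e^{\mathsf X}=\mathsf B,\qquad\mathsf X+\mathsf X^*=0\ \text{ on }\partial D,\qquad\|\mathsf X\|\le Ct^2.
\end{equation}
The linear equation $\mathsf X_{\bar x}=f\in L^{2p}$ with this boundary condition has a bounded solution operator. Indeed, let $\mathsf X_1$ be the Hermitian solution of $\Delta\mathsf X_1=2(f_x+(f^*)_{\bar x})$ given by \eqref{dir}. The form $(f-\mathsf X_{1,\bar x})d\bar x-(f^*-\mathsf X_{1,x})dx$ is closed and anti-Hermitian. Its primitive $\mathsf X_2$ vanishing at $0$ has the right twists, and $\mathsf X=\mathsf X_1+\mathsf X_2$ is a solution. Now \eqref{rh} follows by contraction.

The vector $(P,Q)^T=e^{\mathsf X}\s$ is holomorphic. In this frame the metric has determinant one, is standard on $\partial D$, and is $O(t^2)$-close to the standard metric in $\|\cdot\|$. We write it as $e^{-\phi}|P+\xi Q|^2+e^\phi|Q|^2$. A unitary connection is determined by $\nabla''$ and the metric. So \eqref{curv} gives \eqref{sys}, with $W=-x^\alpha$ and $\psi=e^{-U/2}$.

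\emph{Step 3.} Let $f=P/Q$. From the definition of $W$,
\[
\frac{|f'|}{1+|f|^2}\le C\big(e^{V_t/2}+|\nabla\phi|+|\nabla\xi|\big).
\]
The right side is $O(t^\kappa)$ in $L^{2p}$ on each annulus $r\le|x|\le1$. So $f$ is $O(t^\kappa)$-close there to a point of the sphere. If $\theta\in\N$, a constant change of frame in $SU(2)$ makes $f(1)=0$. If $\theta\notin\N$, the twist forces this point to be $0$ or $\infty$.

The mean of $\ln\psi$ on $|x|=r$ is $2\theta\ln r+o(1)$, up to a constant independent of $r$. By Jensen's formula, the dominant one of $P,Q$ has zeros of total order $\theta$, all tending to $0$. For $\theta\notin\N$ it cannot be $P$. Hence $f=O(t^\kappa)$ in $W^{1,2p}$ of the annulus in all cases.

Multiplying $(P,Q)$ by a holomorphic function without zeros changes neither \eqref{sys} nor $|W|/\psi$. This brings $Q$ to the stated form, and then $\|P\|=\|fQ\|=O(t^\kappa)$. Finally, multiplying $P$ and $\xi$ by a constant of modulus one makes $G(0)$ real.
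\end{proof}

\subsection{Parametrization of the solutions}
Let $\tau\asymp t^{1+\beta}$ be given. We choose, in this order and depending only on $\theta$ and $p$, a large $L$, a small $\e_1$, a large $L_1$, and small $\e_2,\sigma_0$. If $\theta\in\{2,3,\dots\}$, let $c_*=c_*(t)\to0$ be given; otherwise let $c_*=0$. Put
\[
\sigma=L\max(\tau,|c_*|)^{1/\theta}\ \text{ if }\theta\ne1,\qquad\sigma=\sigma_0\ \text{ if }\theta=1,\qquad\mu=\tau(1+\sigma^{2-\theta}).
\]
Note that $\sigma^\theta\mu\le2\tau$. The \emph{parameters} are a holomorphic function $g$ and a number $c$ with
\begin{equation}\label{par}
\|g\|\le\e_2,\quad g(0)\in\mathbb R,\qquad|c-c_*|\le\tfrac12(\sigma/L)^\theta,\quad c=0\ \text{ if }\theta\notin\N .
\end{equation}
Let $\tau_g=\tau e^{g(0)}$ and $W_g=-\theta\tau x^{\theta-1}e^g$. We look for a solution of \eqref{sys} with
\[
P=\tau_g+\tP,\qquad Q=x^\theta-c+\tQ,\qquad\tQ=\sum_{1\le l<\theta}Q_lx^{\theta-l},
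\]
and for a number $\Lambda$, such that
\begin{equation}\label{wr}
W=W_g+\Lambda x^{2\theta-1},\qquad P(1)=0\ \text{ if }\theta\in\N,\qquad\Lambda=0\ \text{ if }\theta\notin\N .
\end{equation}
The unknowns are sought in the set
\begin{equation}\label{ball}
\mathcal N:=\frac{\|\tP\|_\sigma}\tau+\frac{\|\tQ\|_\sigma}{\sigma^\theta}+\frac{\|\tP\|}{L_1\mu}\le\e_1,\qquad\|\phi\|+\frac{\|\xi\|}\mu\le t .
\end{equation}
We write $O^1(a)$ for a quantity whose size and Lipschitz constant are both $O(a)$, and similarly $o^1(a)$. Lipschitz constants refer to $\|g\|$, to $|c|/\sigma^\theta$, and to the norms in \eqref{ball} for the unknowns that have not yet been solved for.

\begin{lemma}\label{fix}
For small $t$ and all $(g,c)$ in \eqref{par}, the problem \eqref{sys}, \eqref{wr} has exactly one solution in \eqref{ball}. It satisfies
\begin{gather}
\phi=O^1(t^{k+2-\e}),\quad\xi=O^1(t^{k+2-\e}\mu),\quad P=O^1(\tau+t^{k+2-\e}\mu)\quad\text{in }\|\cdot\|,\label{est1}\\
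\tP=O^1\big((\sigma+t)\tau\big),\quad\tQ=O^1\big((\sigma+t)\sigma^\theta\big)\quad\text{in }\|\cdot\|_\sigma.\label{est2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the sources.} On \eqref{ball} we have $\|Q-x^\theta\|\le C\sigma$, $|Q|\asymp|x|^\theta$ for $|x|\ge\sigma/4$, and $|\hP|\asymp\tau$ for $|x|\le\sigma$. Moreover,
\begin{equation}\label{alt}
\text{either }\sigma^\theta=L^\theta\tau,\quad\text{or }|Q(x)|\ge C^{-1}\sigma^{\theta-1}\operatorname{dist}(x,Q^{-1}(0))\ \text{ for }|x|\le\sigma .
\end{equation}
Indeed, if the first alternative fails, then $\theta=1$ or $|c|\asymp\sigma^\theta$, so the zeros of $Q$ are simple and separated at scale $\sigma$.

Let a dot denote a variation of unit size. The functions $\Pi_0,\Pi_1$ depend smoothly on $\phi$ and on the point $\hP/Q$ of the sphere. Differentiating them, we find $|\Pi_1|+|\dot\Pi_1|+|\dot\Pi_0|\le C\mathcal M$, where
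\[
\mathcal M=\frac{\tau\sigma^\theta}{\tau^2+|Q|^2}\ \text{ for }|x|\le\sigma,\qquad\mathcal M=\frac{|P|+|\dot P|}{|x|^\theta}+|\xi|+|\dot\xi|\ \text{ for }|x|>\sigma.
\]
For holomorphic $P$ and real $a$ we have
\begin{equation}\label{split}
|P(x)|\le C_a\big(\sigma^{-a}\|P\|_\sigma+\|P\|\big)|x|^a\qquad(\sigma/2\le|x|\le1).
\end{equation}
To see this, estimate the Taylor terms of degree at most $a$ by the first norm and the remainder by the second. By \eqref{alt}, and by \eqref{split} with $a=\theta-2$,
\[
\|\mathcal M\|_{L^p}\le C\mu\big((\tau\sigma^{1-\theta})^{2/p-2}+\sigma^{2/p-2}\big)\le Ct^{-\e}\mu .
\]

\emph{Step 2: the metric.} In $L^p$ we now have $F\Pi_0=O^1(t^{k+2-\e})$ and $F\Pi_1=O^1(t^{k+2-\e}\mu)$. The quadratic terms in \eqref{sys} are bounded in $L^p$ by $C\|\xi\|^2$ and $C\|\phi\|\|\xi\|$, with the corresponding bounds for differences. By \eqref{dir}, \eqref{sys} is a contraction for $(\phi,\xi)$ in \eqref{ball}. Its solution, as a function of $(g,c,\tP,\tQ)$, obeys the first two bounds in \eqref{est1}.

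\emph{Step 3: the Wronskian.} The first equation in \eqref{wr} reads
\begin{equation}\label{lin}
x^\theta\tP'-\theta x^{\theta-1}\tP-\tau\tQ'-\Lambda x^{2\theta-1}=Y:=Y_1+Y_2+Y_3-\mathcal E,
\end{equation}
where
\[
Y_1=-\theta x^{\theta-1}(\tau e^g-\tau_g),\qquad Y_2=-(Q-x^\theta)\tP',\qquad Y_3=(P-\tau)\tQ'.
\]
By Lemma \ref{direct}, $Y$ is holomorphic of twist $\theta$. It lies in $L^{2p}$, so $Y=\sum_{l>-\theta}Y^{(l)}x^{\theta-1+l}$.

For a given such $Y$, the linear equation \eqref{lin} is solved term by term. We get $\tP_l=Y^{(l)}/(l-\theta)$ for $0\le l\ne\theta$, and $Q_l=-Y^{(-l)}/(\tau(\theta-l))$. If $\theta\in\N$, then $\Lambda=-Y^{(\theta)}$, and $\tP_\theta$ is fixed by $P(1)=0$. Put $|Y|_\sigma=\sigma^{1-\theta}\|Y(\sigma\,\cdot)\|_{L^{2p}(D)}$. Estimating the series for $|x|\le\frac12$, integrating \eqref{lin} along rays for $|x|\geq\frac12$, and rescaling, we obtain
\begin{equation}\label{inv}
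\|\tP\|\le C(|Y|_1+\tau),\qquad\|\tP\|_\sigma+\tau\sigma^{-\theta}\|\tQ\|_\sigma\le C|Y|_\sigma+C\sigma^\theta(|Y|_1+\tau).
\end{equation}
The last term occurs only if $\theta\in\N$, and $C$ depends only on $\theta,p$. The terms of $Y$ satisfy
\begin{equation}\label{Y}
\begin{aligned}
|Y_1|_\sigma&\le C\sigma\tau,&|Y_1|_1&\le C\tau,\\
|Y_2|_\sigma&\le(2L^{-\theta}+\sigma^{-\theta}\|\tQ\|_\sigma)\|\tP\|_\sigma,&|Y_2|_1&\le C\sigma\|\tP\|,\\
|Y_3|_\sigma&\le\sigma^{-\theta}\|\tQ\|_\sigma\|P-\tau\|_\sigma,&|Y_3|_1&\le C\sigma^{1-\theta}\|\tQ\|_\sigma\|P-\tau\|,\\
|\mathcal E|_\sigma&\le C(\sigma^\theta\|\xi\|+\|\phi\|\|P\|_\sigma),\quad&|\mathcal E|_1&\le C(\|\xi\|+\|\phi\|\|P\|).
\end{aligned}
\end{equation}
These are product estimates, and the product rule gives the corresponding bounds for variations. By Step 2, $\mathcal E$ is $O^1(t^{k+2-\e}\tau)$ in $|\cdot|_\sigma$ and $O^1(t^{k+2-\e}\mu)$ in $|\cdot|_1$.

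Thus \eqref{lin} defines a map of $(\tP,\tQ)$ whose Lipschitz constant in the norm $\mathcal N$ is at most $C(L^{-\theta}+\e_1+\e_2+L_1\sigma)+o(1)$. Its value at $0$ has norm at most $C(\sigma+1/L_1)+o(1)$. We choose the constants so that these two bounds are less than $1/2$ and $\e_1/4$. Then there is a unique fixed point, and it is Lipschitz in the parameters.

Insert the fixed point in \eqref{inv} and \eqref{Y}, and absorb the terms with small coefficients. This gives the remaining size bounds in \eqref{est1} and \eqref{est2}. The same argument for differences gives the Lipschitz bounds. Here one uses that a change of $(g,c)$ enters $Y_2$ and $Y_3$ multiplied by $\tP$ or $\tQ$, whose sizes have just been estimated.
\end{proof}

Next we compute the obstruction $\Lambda$. Let $[e^g]_\theta$ be the coefficient of $x^\theta$ in $e^g$.

\begin{lemma}\label{obs}
If $\theta=1$, then $\Lambda/\tau=g'(c)e^{g(c)}+O^1(t^\kappa)$. If $\theta\in\{2,3,\dots\}$, then
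\begin{equation}\label{rough}
\Lambda=\theta\tau[e^g]_\theta+o(\tau)+O(t^{2-\e}\mu).
\end{equation}
If moreover $\theta\ge3$ and $\sigma\le t^{1/\theta}$, then
\begin{equation}\label{fine}
\Lambda=\theta\tau[e^g]_\theta-\frac{F(0)}{4\pi}\tau_g^{2/\theta}I_\theta(c/\tau_g)+o^1(\tau+t^{k+2}\mu).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
W/Q^2=(P/Q)'+\xi_x-2\phi_x\hP/Q-e^{-2\phi}\,\overline{\xi_{\bar x}}\,(\hP/Q)^2 .
\]
Integrate over $|x|=r$ and average with the weight $-\chi'(r)$. We use $\oint x^{2\theta-1}Q^{-2}dx=2\pi i$ and $\oint\xi_x\,dx=\frac i2\int_{B_r}\Delta\xi$. By \eqref{sys} and \eqref{est1},
\[
\Lambda=\frac{\theta\tau}{2\pi i}\oint\frac{x^{\theta-1}e^g}{Q^2}\,dx-\frac1{4\pi}\int\chi F\Pi_1+O^1\big(t^\kappa(\tau+t^{k+2}\mu)\big).
\]
The second integral is $O^1(t^{k+2-\e}\mu)$. For $\theta=1$ we have $\mu\asymp\tau$ and $Q=x-c$, which gives the first claim. For $\theta\ge2$ the first term is $\theta\tau[e^g]_\theta+O^1(\sigma\tau)$, which gives \eqref{rough}.

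Now let $\theta\ge3$ and $\sigma\le t^{1/\theta}$, so that $\tau\le\sigma\mu$. By \eqref{est1} and \eqref{split} with $a=\theta-3$, we have $\int(|x|+t)\mathcal M=O(t^\kappa\mu)$. So \eqref{Fh} allows us to replace $F$ by $F(0)$.

With $f=P/Q$ we have $\Pi_1=(f+\xi)/(1+e^{-2\phi}|f+\xi|^2)$. The difference between this and $f/(1+|f|^2)$, together with its variation, is bounded by
\[
C(\|\phi\|+\|\dot\phi\|+\|\xi\|)\mathcal M+C(\|\xi\|+\|\dot\xi\|).
\]
The integral of this bound is $O(t\mu)$.

It remains to replace $f$ by $f_0=\tau_g/(x^\theta-c)$ with an error $o^1(\mu)$. For $|x|\ge\sigma/2$, both functions and their variations are bounded. There $f-f_0$ and its variation are at most $C(|\tP|+|\dot{\tP}|+(\sigma+t)\tau)|x|^{-\theta}$. By \eqref{split}, \eqref{est1} and \eqref{est2}, the integral of this bound is $O(t^\kappa\mu)$.

For the inner region put $\tau'=\tau\sigma^{-\theta}$ and $Z(\zeta)=\tau'/f(\sigma\zeta)$, and define $Z_0$ from $f_0$ in the same way. By \eqref{est2}, $Z-Z_0=O^1(\sigma+t)$ in the supremum norm on $D$. Also
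\[
\int\chi(x/\sigma)\frac f{1+|f|^2}\,dx=\sigma^2\tau'\mathcal J(Z),\qquad\mathcal J(Z)=\int\frac{\chi\,\overline Z}{\tau'^2+|Z|^2}\,d\zeta .
\]
On bounded holomorphic functions near $Z_0$, the functional $\mathcal J$ has first and second derivatives bounded independently of $t$. This is clear in the first case of \eqref{alt}, where $\tau'=L^{-\theta}$. In the second case, localize near each of the simple zeros of $Z_0$ and take $X=Z(\zeta)$ as the variable of integration. The kernel $\overline X/(\tau'^2+|X|^2)$ is then fixed and locally bounded in $L^1$, and the remaining factor depends smoothly on $Z$. Hence $\mathcal J(Z)-\mathcal J(Z_0)=O^1(\sigma+t)$, while $\sigma^2\tau'\le\mu$.

Finally, $\int\chi f_0/(1+|f_0|^2)=\tau_g^{2/\theta}I_\theta(c/\tau_g)+O^1(\tau)$. This proves \eqref{fine}.
\end{proof}

The last lemma of this section shows that no solution is missed.

\begin{lemma}\label{apr}
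In Lemma \ref{conv}, write $W=W_g$ and $c=-Q(0)$. If $(g,c)$ satisfies \eqref{par}, then \eqref{ball} holds for small $t$. So $(P,Q,\phi,\xi)$ is the solution of Lemma \ref{fix}, and $\Lambda=0$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{pre1}
\|\tQ\|_\sigma=o(\sigma^\theta),\qquad\|P\|_\sigma=O(\sigma^\theta).
\end{equation}
This is trivial for $\theta=1$. Otherwise let $s$ be the largest of the numbers $|Q_l|^{1/l}$, $1\le l\le\theta$, and $|P_l|^{1/(\theta-l)}$, $0\le l<\theta$, where $P=\sum P_lx^l$. Then $0<s\to0$. Along a subsequence, $s^{-\theta}(P,Q)(s\zeta)$ converges locally uniformly to a pair $(P_\infty,Q_\infty)\ne(0,\zeta^\theta)$, in which $P_\infty$ is a polynomial of degree less than $\theta$. Since $\|\phi\|+\|\xi\|\to0$,
\[
Q_\infty P_\infty'-P_\infty Q_\infty'=-\theta\tau_\infty\zeta^{\theta-1},\qquad\tau_\infty=\lim\tau_gs^{-\theta}.
\]
If $P_\infty\ne0$, comparison of the leading terms gives $P_\infty=\tau_\infty$, and then $Q_\infty=\zeta^\theta-{\rm const}$.

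If $P_\infty=0$, then $\tau_\infty=0$. Theorem C(ii) applies to $V_t(s\zeta)+2\ln s$, with limit $2\alpha\ln|\zeta|-4\ln|Q_\infty|$. The order of $Q_\infty$ at $0$ is less than $\theta$, so it is $0$, and $\theta\in\N$. All zeros of $Q_\infty$ are simple, and $\zeta Q_\infty''-\alpha Q_\infty'$ vanishes at each of them. This polynomial has degree less than $\theta$, so it is zero. Again $Q_\infty=\zeta^\theta-{\rm const}$.

In both cases $s^\theta\asymp\max(\tau,|c|)\asymp\sigma^\theta$, and \eqref{pre1} follows.

By \eqref{pre1}, both \eqref{alt} and \eqref{Y} hold. Since $|\Pi_1|\le C\min(1,|\hP/Q|)$ and $p<2$, we get from \eqref{alt} and \eqref{split}
\[
\|\Pi_1\|_{L^p}\le Ct^{-\e}\big(\sigma^{2-\theta}(\tau+\|P\|_\sigma)+\|P\|+\|\xi\|\big).
\]
So \eqref{sys} gives $\|\xi\|\le Ct^{2-\e}\mu(1+\mathcal N)$. Now \eqref{inv}, \eqref{Y}, \eqref{pre1} and the choice of the constants yield $\mathcal N\le\frac12\mathcal N+\frac14\e_1+o(1)$. This proves \eqref{ball}.
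\end{proof}

\section{The number of blow up solutions}\label{count}
Fix a non-degenerate configuration. List the points $e_i(t)$, $i\in S$, and $y_1,\dots,y_m$ as $o_j$, $j\in J$, where $S\subset J$ and $\theta_j=1$ for $j\notin S$. For a small fixed $r_0$ let
\[
x_j=(y-o_j)/r_0,\qquad D_j=\{|x_j|<1\}\subset M,\qquad M_t=M\setminus\textstyle\bigcup_jD_j .
\]
In the coordinate $x_j$, the function $V+2\ln(tr_0)$ solves \eqref{leq} with $\theta=\theta_j$ and $F_j=(tr_0)^2e^\lambda\ell$. This source satisfies \eqref{Fh}, and $F_i(0)=r_0^2t^{k+2}(\ell_k(e_i)+o(1))$ for $i\in S$. Let $E_j$ be the modulus of the leading coefficient of $\Omega$ at $\lim o_j$. We apply Section \ref{loc} in $D_j$ with
\[
\tau_j=\theta_j^{-1}\sqrt AE_jr_0^{-\theta_j}t^{1+\beta}.
\]
From now on a subscript $j$ refers to the objects in $D_j$.

Let $\eta_j=\ln\psi_j-2\ln|Q_j|$, and let $\chi_0$ be a fixed cut-off function equal to $1$ near $\q$. We write
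\begin{gather}
v=v_0+\Psi+\omega-2\sum_j\chi(x_j)\eta_j,\label{ans}\\
\Psi=\chi_0\Big(\sum_{i\le d}2\alpha_i\ln|z-q_i|-4\sum_j\ln\big|(tr_0)^{\theta_j}Q_j(x_j)\big|-2\beta\ln|z|\Big).\notag
\end{gather}
Let $\Psi_1$ be the smooth part of $\Delta_M\Psi$, which is supported where $\nabla\chi_0\ne0$. Let $T_j$ be the density on $M$ of the measure on $D_j$ given in the coordinate $x_j$ by
\[
\big(4\nabla\chi\cdot\nabla\eta_j+2\eta_j\Delta\chi-\chi F_j-8(1-\chi)|W_{g_j}|^2/\psi_j^2\big)\,dx_j .
\]
Finally put $\Omega_j=\prod_{i\le d,\ e_i(t)\ne o_j}(y-e_i(t))^{\alpha_i}\prod_{l\ne j}(r_0^{\theta_l}Q_l(x_l))^{-2}$. We impose the equations
\begin{gather}
\Delta_M\omega=8e^{v_0}-8\cdot1_{M_t}e^{v_0+\Psi+\omega}+\sum_jT_j-\Psi_1,\label{out}\\
\operatorname{Re}g_j=\ln(|\Omega_j|/E_j)+\tfrac12(\omega_0-\ln A+\omega)+\eta_j\quad\text{on }\partial D_j .\label{match}
\end{gather}

Suppose that \eqref{sys} holds with $W_j=W_{g_j}$ for all $j$. We claim that \eqref{out} and \eqref{match} hold if and only if $v$ solves \eqref{veq} and
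\begin{equation}\label{agree}
v+\lambda+2\ln(tr_0)=\ln(|W_j|^2/\psi_j^2)\quad\text{in each }D_j .
\end{equation}
Indeed, since $\sum_{i\le d}\alpha_i-2\sum_j\theta_j=\beta$, the difference of the two sides of \eqref{agree} is
\[
\omega_0-\ln A+\omega+2(1-\chi)\eta_j+2\ln(|\Omega_j|/E_j)-2\operatorname{Re}g_j .
\]
By \eqref{psi}, equation \eqref{out} in $D_j$ says that this function is harmonic, and \eqref{match} says that it vanishes on $\partial D_j$. In $M_t$, \eqref{out} is just \eqref{veq}. Lemma \ref{direct} now gives the claim.

\begin{lemma}\label{glue}
Let $r_0$ and $\e_3$ be small, and insert the solutions of Lemma \ref{fix} in \eqref{out} and \eqref{match}. For small $t$ and all $c=(c_j)$ as in \eqref{par}, these equations have exactly one solution with $\|\omega\|_{W^{2,p}}\le\e_3$ and $g_j$ as in \eqref{par}. As functions of $c$,
\begin{equation}\label{gexp}
\omega=o^1(1),\qquad g_j=\ln(\Omega_j^c/E_j)+o^1(1).
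\end{equation}
Here $\Omega_j^c$ is obtained from $\Omega$ by deleting the factor belonging to $o_j$, moving each $y_l$ to $y_l+r_0c_l$, and normalizing the phase so that $\Omega_j^c(o_j)>0$.

If all $\Lambda_j$ vanish, then \eqref{ans} is a solution of \eqref{veq}, and it tends to $v_0$. Conversely, let $v_t\to v_0$ be solutions with the given configuration. Then for small $t$ they arise in this way, with $c_j\to0$ and $\Lambda_j=0$, for any choice of the reference values $c_*$ such that $c$ satisfies \eqref{par}.
\end{lemma}

\begin{proof}
By \eqref{est1}, $\eta_j=O^1(t^\kappa)$ in $W^{1,2p}$ of $\frac12\le|x_j|\le1$. Hence $T_j=O^1(t^{\kappa+2/p-2})=o^1(1)$ in $L^p(M)$. Clearly $\Psi_1=o^1(1)$. Near $\q$, for large $|y|$, we have
\[
e^{v_0+\Psi}=e^{\omega_0-\lambda}|z-z_t|^{2\beta}\big(1+O^1(1/|y|)\big).
\]
For bounded $y$ in $M_t$, this function is $O^1(t^{2\beta})\prod_{i\notin S}|y-e_i(t)|^{2\alpha_i}$. Since $\beta,\alpha_i>-1$, it follows that $1_{M_t}e^{v_0+\Psi}=e^{v_0}+o^1(1)$ in $L^p(M)$. So \eqref{out} has the form
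\begin{equation}\label{out2}
(\Delta_M+8e^{v_0})\omega=-8e^{v_0}(e^\omega-1-\omega)+o^1(1).
\end{equation}

Next, $Q_l=x^{\theta_l}+o^1(1)$ for $l\in S$, and $Q_l=x-c_l$ otherwise. A holomorphic function which is real at $0$ is controlled in $\|\cdot\|$ by the trace of its real part. So \eqref{match} expresses $g_j$ as
\[
\ln(\Omega_j^c/E_j)+(\text{a bounded linear operator applied to }\omega)+o^1(1).
\]
The first term is $O(r_0)+o(1)$. As $w$ is non-degenerate, the two equations define a contraction for the norm $\|\omega\|_{W^{2,p}}+a\sum_j\|g_j\|$, with a small fixed $a>0$. This proves existence, uniqueness and \eqref{gexp}. If all $\Lambda_j$ vanish, \eqref{ans} solves \eqref{veq} by the claim above, and it tends to $v_0$ away from $\q$.

Conversely, let $v_t\to v_0$ have the given configuration. By Lemma \ref{conf}, Lemma \ref{conv} applies in each $D_j$. It gives \eqref{agree} with $W_j=W_{g_j}$ for some $g_j$, with $c_j\to0$ and with $\eta_j=O(t^\kappa)$ on the annulus. Define $\omega$ by \eqref{ans}. Then \eqref{out} and \eqref{match} hold.

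The right side of \eqref{out} is bounded in $L^p$ by Lemma \ref{conf}, and $\omega\to0$ away from $\q$. Hence $\omega\to0$ uniformly. The size estimates leading to \eqref{out2} still apply, so $\omega\to0$ in $W^{2,p}$. Now \eqref{match} gives $\|g_j\|\le\e_2$. By Lemma \ref{apr}, the local data are those of Lemma \ref{fix}, with $\Lambda_j=0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{gen}.}
There are finitely many configurations, since $m$ is bounded and they are isolated solutions of algebraic equations. Fix one of them. By Lemma \ref{glue}, we have to count the solutions $c\to0$ of $\Lambda_j=0$, $j\in J$. A vortex in $S\setminus S_0$ contributes neither an unknown nor an equation.

\emph{Step 1: the regular bubbles.} By Lemma \ref{obs} and \eqref{gexp}, their equations are
\[
B_j(y_1+r_0c_1,\dots,y_m+r_0c_m)=o^1(1).
\]
By non-degeneracy they have a unique solution in a fixed neighborhood of $0$, and it is $o^1(1)$ as a function of the remaining variables $c_i$, $i\in S_0$. After substitution, $g_i(0)=o^1(1)$ and $[e^{g_i}]_{\theta_i}=r_0^{\theta_i}R_i+o^1(1)$ for $i\in S_0$.

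\emph{Step 2: necessary conditions at an integer vortex.} Let $i\in S_0$, and drop the index from $\theta,\tau,\sigma,c,\gamma$. Consider a sequence of solutions, and take $c_*=c$. Since $R_i\ne0$, \eqref{rough} gives $1\le Ct^{2-\e}\sigma^{2-\theta}$. This is impossible for $\theta=2$, in which case $\gamma<0$. For $\theta\ge3$ it gives $\sigma\le t^{1/\theta}$, so \eqref{fine} applies.

Put $b=c/\tau$ and $b_*=c_*/\tau$. We have $t^{k+2}\mu/\tau\asymp t^{-\gamma}(1+|b_*|)^{2/\theta-1}$. By Lemma \ref{Ilem}, $|\nabla^lI_\theta(b)|\le C_l(1+|b|)^{2/\theta-1-l}$. Hence, for every $c_*$ with $\sigma\le t^{1/\theta}$, the equation $\Lambda_i=0$ becomes
\begin{equation}\label{red}
R_i+o^1(1)=C_it^{-\gamma}\Big(\ell_k(e_i)I_\theta(b)+o^1\big((1+|b_*|)^{2/\theta-1}\big)\Big),
\end{equation}
where $C_i=(4\pi\theta)^{-1}(\sqrt AE_i/\theta)^{2/\theta-1}$. There are three cases.

If $\gamma<0$, the right side tends to $0$, so there is no solution.

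If $\gamma=0$, then $b$ is bounded, and its limit points solve $C_i\ell_k(e_i)I_\theta(b)=R_i$. By Lemma \ref{Ilem}, this equation has no root if $|\ell_k(e_i)|<\ell_i^*$. If $|\ell_k(e_i)|>\ell_i^*$, it has exactly two roots $b^{(1)},b^{(2)}$, both non-degenerate.

Let $\gamma>0$ and $\ell_k(e_i)\ne0$. Along a subsequence on which $b$ is bounded, $I_\theta(b)\to0$, so $b\to b^{(1)}:=0$. Along a subsequence on which $|b|\to\infty$, Lemma \ref{Ilem} gives $b/b^{(2)}\to1$, where $b^{(2)}=b^{(2)}(t)$ is the unique solution of
\[
-\pi C_i\ell_k(e_i)t^{-\gamma}\,\bar b|b|^{2/\theta-2}=R_i .
\]

Thus there is no sequence of solutions if some $n_i=0$. Otherwise, along a subsequence and for each $i\in S_0$, we have $b=b_*+o(1+|b_*|)$ with $b_*\in\{b^{(1)},b^{(2)}\}$.

\emph{Step 3: existence and uniqueness.} Suppose that all $n_i=2$, and choose $b_*\in\{b^{(1)},b^{(2)}\}$ for each $i\in S_0$. If $b_*$ is bounded, then $\sigma\asymp t^{(1+\beta)/\theta}$ with $1+\beta>2$. If it is unbounded, then $\sigma\asymp t^{(k+2)/(\theta-2)}$. In both cases \eqref{red} is valid. Up to an error $o^1(1)$ and a nonzero factor, it reads
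\[
\begin{aligned}
&C_i\ell_k(e_i)I_\theta(b)=R_i&&\text{if }\gamma=0,\\
&I_\theta(b)=0&&\text{if }\gamma>0,\ b_*=0,\\
&\overline{b'}\,|b'|^{2/\theta-2}=1,\quad b'=b/b_*,&&\text{if }\gamma>0,\ b_*=b^{(2)}.
\end{aligned}
\]
Each equation has a non-degenerate zero at $b=b_*$. So for small $t$ the whole system has exactly one solution in a fixed neighborhood of this point, in the variables $b$ or $b'$, and this solution tends to that point. We obtain $\prod_{i\in S_0}n_i$ families of solutions of \eqref{veq} tending to $v_0$.

These families are distinct. By \eqref{ans}, each has the prescribed limit $\ln|\Omega|$ at scale $t$, and this limit determines the configuration. Within one configuration, rescale \eqref{agree} by $x_i=\tau^{1/\theta}\zeta$. By \eqref{est1} and \eqref{est2}, the density converges to
\[
\frac{\theta^2|\zeta|^{2\theta-2}}{(1+|\zeta^\theta-b_*|^2)^2}
\]
if $b_*$ is bounded, and to $0$ otherwise. This determines the choice of $b_*$. In the unbounded case the mass concentrates at the $\theta$ zeros of $Q$, which are asymptotic to the roots of $x^\theta=c$. They form the polygon described in the introduction.

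\emph{Step 4: conclusion.} Summing over the configurations, we have $n$ distinct families tending to $w$. Suppose that there were further solutions with $\|u-w\|_{L^1}<r$ for arbitrarily small $r$ and $t$. We would obtain a sequence $v_t\to v_0$ with no term in these families. By Lemma \ref{conf}, a subsequence has a configuration. By Lemma \ref{glue} and Steps 1--3, a further subsequence lies in one of the families. This contradiction proves the theorem.\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{two}.}
Take $t=|q_1-q_2|$, $z_t=q_2$ and $k=0$. Every collapsing sequence has a subsequence satisfying \eqref{coll} with $e_2=0$ and $|e_1|=1$. We apply Theorem \ref{gen} and Lemma \ref{jac}. In cases (i) and (ii) there is one configuration and $S_0=\emptyset$, so $n=1$. In case (iv) there is none. In case (iii) we have $S_0=\{2\}$ and $n=n_2$, with
\[
(\alpha_2+1)\gamma_2=(\alpha_2-1)(\beta-1)-4 .
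\]
The numbers $E_2$ and $|R_2|$, and hence $\ell^*=\ell_2^*$, do not depend on the direction $e_1$. So $n$ is the same along all such subsequences, and the theorem follows.\hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.}
If \eqref{bad} fails, then $n\le1$ by Theorem \ref{two}. Suppose that it holds, so that $\alpha_2\ge2$ and $\beta>1$. Take a flat torus, $h_*\equiv1$ and $N=2$. At $\rho_\beta=0$ the linearization of \eqref{lim} is $\Delta_M$ on functions of mean zero. By the implicit function theorem, for small $\rho_\beta>0$ there is a non-degenerate solution $w$, with $A=O(\rho_\beta)$. As $\rho_\beta\to0$ we have $\ell=\rho_\beta-4\pi\beta\to-4\pi\beta\ne0$, while $\ell^*\to0$. Theorem \ref{two}(iii) gives $n=2$.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{bjly} D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, \emph{Uniqueness of bubbling solutions of mean field equations}, J. Math. Pures Appl. 123 (2019).
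\bibitem{bmo} D. Bartolucci, E. Montefusco, \emph{Blow-up analysis, existence and qualitative properties of solutions for the two-dimensional Emden--Fowler equation with singular potential}, Math. Methods Appl. Sci. 30 (2007).
\bibitem{bt} D. Bartolucci, G. Tarantello, \emph{Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory}, Comm. Math. Phys. 229 (2002).
\bibitem{bt2} D. Bartolucci, G. Tarantello, \emph{Asymptotic blow-up analysis for singular Liouville type equations with applications}, J. Differential Equations 262 (2017).
\bibitem{byz} D. Bartolucci, W. Yang, L. Zhang, \emph{Asymptotic analysis and uniqueness of blowup solutions of non-quantized singular mean field equations}, arXiv:2401.12057.
\bibitem{br} S. Bradlow, \emph{Special metrics and stability for holomorphic bundles with global sections}, J. Differential Geom. 33 (1991).
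\bibitem{bm} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991).
\bibitem{cl} C.-C. Chen, C.-S. Lin, \emph{Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces}, Comm. Pure Appl. Math. 55 (2002).
\bibitem{dwz} T. D'Aprile, J. Wei, L. Zhang, \emph{Higher-order criteria and sharpness for blow-up at quantized singularities in Liouville equations}, arXiv:2610.10968.
\bibitem{do} S. Donaldson, \emph{Boundary value problems for Yang--Mills fields}, J. Geom. Phys. 8 (1992).
\bibitem{kl} T.-J. Kuo, C.-S. Lin, \emph{Estimates of the mean field equations with integer singular sources: non-simple blowup}, J. Differential Geom. 103 (2016).
\bibitem{ll} Y. Lee, C.-S. Lin, \emph{Uniqueness of bubbling solutions with collapsing singularities}, J. Funct. Anal. 277 (2019); arXiv:1707.07111.
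\bibitem{llty} Y. Lee, C.-S. Lin, G. Tarantello, W. Yang, \emph{Sharp estimates for solutions of mean field equation with collapsing singularity}, arXiv:1702.07854.
\bibitem{lly} Y. Lee, C.-S. Lin, W. Yang, \emph{Existence of bubbling solutions without mass concentration}, arXiv:1807.04432.
\bibitem{li} Y. Y. Li, \emph{Harnack type inequality: the method of moving planes}, Comm. Math. Phys. 200 (1999).
\bibitem{ls} Y. Y. Li, I. Shafrir, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. 43 (1994).
\bibitem{lt} C.-S. Lin, G. Tarantello, \emph{When ``blow-up'' does not imply ``concentration'': a detour from Br\'ezis--Merle's result}, C. R. Math. Acad. Sci. Paris 354 (2016).
\bibitem{sv} I. Scherbak, A. Varchenko, \emph{Critical points of functions, $sl_2$ representations, and Fuchsian differential equations with only univalued solutions}, Mosc. Math. J. 3 (2003).
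\bibitem{uh} K. Uhlenbeck, \emph{Removable singularities in Yang--Mills fields}, Comm. Math. Phys. 83 (1982).
\bibitem{wz} J. Wei, L. Zhang, \emph{Vanishing estimates for Liouville equation with quantized singularities}, arXiv:2104.04988.
\end{thebibliography}
\end{document}
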